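\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bK}{{\bf K}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
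\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Torsion in Fomin-Kirillov and Hecke-Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cE_n$ be the Fomin-Kirillov algebra over $\ZZ$. We show that for every $n\ge 6$ it contains an element of additive order $(n-1)!/24$ in degree $2n$. Thus $\cE_n$ has no $\ZZ$-basis, its Hilbert series depends on the characteristic, and any finite abelian group embeds in $\cE_n$ for large $n$. The same torsion is present in the Hecke-Hopf algebra $\bH(S_n)$, which gives a negative answer to a question of Berenstein and Kazhdan. By contrast, the lower Hecke-Hopf algebra of every finite Coxeter group is free. The torsion elements come from modular curves in $\overline\cM_{1,n}$, and their orders are detected by linking numbers in a Hurwitz space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
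\label{sec:intro}

The Hecke algebra of a Coxeter group $W$ has one and the same basis over every commutative ring. Berenstein and Kazhdan \cite{BK} realized it as a coideal subalgebra in the scalar extensions of two Hopf algebras over $\ZZ$, the Hecke-Hopf algebra $\bH(W)$ and its lower version $\underline\bH(W)$. They asked whether the Demazure parts of these Hopf algebras are free over $\ZZ$ as well \cite[Remark 1.29]{BK}. Our purpose is to show that $\bH(W)$ has a great deal of torsion, already for symmetric groups, and that this torsion originates in the Fomin-Kirillov algebras.

We treat $W=S_n$ first.

\begin{definition}[\cite{FK}]
\label{def:FK}
The {\it Fomin-Kirillov algebra} $\cE_n=\bigoplus_{d\ge0}\cE_n^d$ is the graded ring with generators $x_{ij}=-x_{ji}$, $1\le i\ne j\le n$, of degree one and the following relations, in which $i,j,k,l$ are distinct:

$\bullet$ $x_{ij}^2=0$ and $x_{ij}x_{kl}=x_{kl}x_{ij}$.

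$\bullet$ $x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0$.
\end{definition}

Throughout the paper we put
$$\nu_n:=\frac{(n-1)!}{24}\ .$$

\begin{maintheorem}
\label{th:main}
For every $n\ge 6$ the abelian group $\cE_n^{2n}$ contains an element of order $\nu_n$. More generally, for $6\le k\le n$ the group $\cE_n^{2k}$ contains a direct sum of $\binom nk$ copies of $\ZZ/\nu_k\ZZ$.
\end{maintheorem}

The proof is completed in Section \ref{subsec:modular}. It uses no machine computation.

\begin{example}
The algebra $\cE_6$ has $5$-torsion in degree $12$, and $\cE_7$ has an element of order $30$ in degree $14$. For any prime $p\ge5$ the algebra $\cE_{p+1}$ has $p$-torsion in degree $2p+2$. Every finite abelian group is a subgroup of $\cE_n$ once $n$ is large.
\end{example}

In particular, for $n\ge6$ no set of monomials is a $\ZZ$-basis of $\cE_n$, and the defining ideal has no Gr\"obner basis over $\ZZ$, finite or infinite, whose leading coefficients are $\pm1$. The Hopf structure spreads the torsion to all higher degrees. For a field $\Bbbk$ let $h_{n,\Bbbk}(t)$ be the Hilbert series of $\cE_n\otimes\Bbbk$.

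\begin{corollary}
\label{cor:hilbert}
Let $n=6$ and $p=5$, or let $n\ge7$ and let $p<n$ be any prime. Then the series $h_{n,\FF_p}(t)/h_{n,\QQ}(t)$ has nonnegative integer coefficients, and
$$\dim \cE_n^d\otimes\FF_p>\dim\cE_n^d\otimes\QQ\qquad\text{for all } d\ge 2n\ .$$
\end{corollary}

This is deduced in Section \ref{subsec:coinvariants}.

\begin{remark}
The algebra $\cE_n$ is a braided Hopf algebra, and $\cE_n\otimes\QQ$ maps onto a Nichols algebra \cite{MS}. It was shown recently in \cite{AAHLRV} and, independently, in \cite{Zh} that $\cE_n\otimes\QQ$ is infinite-dimensional for $n\ge6$. Zhang's proof exhibits, by computer, a primitive element of degree $14$ in $\cE_6\otimes\QQ$, so that this algebra is not a Nichols algebra. These results concern the ranks of the groups $\cE_n^d$. We use infinite-dimensionality only in Corollary \ref{cor:hilbert}. To our knowledge, no torsion in $\cE_n$ was known before.
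\end{remark}

By \cite[Propositions 1.6 and 1.7]{BK}, multiplication identifies $\bH(S_n)$ with $\bD(S_n)\otimes\ZZ S_n$, where the Demazure part $\bD(S_n)$ is a ring with generators $D_{ij}$, $i<j$. If one puts $D_{ji}:=1-D_{ij}$, its defining relations take the following form, for distinct $i,j,k,l$:
\begin{equation}
\label{eq:D}
\begin{gathered}
D_{ij}^2=D_{ij},\qquad D_{ij}D_{kl}=D_{kl}D_{ij},\\
D_{ij}D_{jk}+D_{jk}D_{ki}+D_{ki}D_{ij}=D_{ij}+D_{jk}+D_{ki}-1\ .
\end{gathered}
\end{equation}
We filter $\bD(S_n)$ by the degree in the $D_{ij}$.

\begin{theorem}
\label{th:HH}
For all $n\ge2$ one has $\gr\bD(S_n)\cong\cE_n$ as graded rings and $\bD(S_n)\cong\cE_n$ as abelian groups. Hence for $n\ge6$ both $\bD(S_n)$ and $\bH(S_n)$ contain elements of order $\nu_n$, and neither is a free $\ZZ$-module.
\end{theorem}

The proof is given in Section \ref{subsec:heaviside}.

We pass to other Coxeter groups. By \cite[Theorem 1.28]{BK} there are factorizations $\bH(W)=\bD(W)\otimes\ZZ W$ and $\underline\bH(W)=\underline\bD(W)\otimes\ZZ W$ of abelian groups. The two algebras behave in opposite ways.

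\begin{corollary}
\label{cor:laced}
Let $W$ be a simply-laced Coxeter group with a standard parabolic subgroup of type $A_{n-1}$, $n\ge6$. Then $\bD(W)$ and $\bH(W)$ contain elements of order $\nu_n$.
\end{corollary}

This is also proved in Section \ref{subsec:heaviside}. It applies to all Weyl groups of types $A_r$ ($r\ge5$), $D_r$ ($r\ge6$), $E_6$, $E_7$ and $E_8$.

\begin{theorem}
\label{th:lower}
For every finite Coxeter group $W$ the $\ZZ$-modules $\underline\bD(W)$ and $\underline\bH(W)$ are free.
\end{theorem}

The proof, in Section \ref{subsec:coinvariants}, identifies $\gr\underline\bD(W)$ with an integral form of the Nichols algebra of $W$. It follows that the projection $\bH(S_n)\to\underline\bH(S_n)$ kills all torsion, so it is not an isomorphism for $n\ge 6$. Whether it is one was asked after \cite[Theorem 1.33]{BK}.

The number $\nu_n$ enters as the intersection number $\int\psi_1\cdots\psi_n$ on $\overline\cM_{1,n}$. A factorization of $1\in S_n$ into $2n$ transpositions generating $S_n$ describes a cover of $\PP^1$ of genus one. In Section \ref{sec:cones} we identify the span of the corresponding monomials in $\cE_n$ with a cohomology group attached to a singular affine cone $Y$ of such covers. In Section \ref{sec:classes} we associate an element of this group to every complete curve in $\overline\cM_{1,n}$ that avoids rational tails. A weight argument shows that the element has finite order, and a linking number bounds the order from below. We obtain neither an expansion of these elements in monomials nor the full torsion subgroup of $\cE_n$.

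\begin{remark}
Hurwitz spaces were related to Nichols algebras in \cite{ETW}. Kapranov and Schechtman \cite{KaSc} described braided Hopf algebras by perverse sheaves on symmetric powers of $\CC$ and their real parts, and Proposition \ref{pr:real} and the Appendix are integral versions of a part of that description. Truncations and weights in this setting are studied in \cite{CER} and \cite{Ma}. The cone of principal parts and its critical value map come from \cite{ELSV}, and our resolution of it follows the idea of \cite{VZ}. Divisibility of an Euler class is a known source of torsion in intersection cohomology, see \cite{JMW,Wi}.
\end{remark}

\section{Hurwitz cones of genus one}
\label{sec:cones}

Fix $n\ge6$ and put $c:=2n-1$. Let $\mathcal F_n$ be the set of sequences of $2n$ transpositions that generate $S_n$ and have product $1$. A monomial in the $x_{ij}$ determines a sequence of transpositions. The relations of $\cE_n$ preserve the length of this sequence, its product, and the subgroup it generates. Therefore the monomials whose sequences lie in $\mathcal F_n$ span a direct summand $G_n$ of $\cE_n^{2n}$.

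Let $T\cong\CC^c$ be the space of unordered $2n$-tuples of complex numbers with sum zero, with $\CC^\times$ acting by dilation of tuples. Let $T_m\subset T$ consist of the tuples with exactly $m+1$ distinct entries, so that $\dim T_m=m$. The tuples of real numbers form a closed simplicial cone $T_\RR=\{z_1\le\dots\le z_{2n}\}$ of real dimension $c$.

Let $M=\overline\cM_{1,n}$ be the stack of stable curves $(C,p_1,\dots,p_n)$ of genus one. It is smooth and proper of dimension $n$. Let $\mathbb E$ be the Hodge line bundle and $L_i$ the cotangent line at $p_i$, and put $\lambda=c_1(\mathbb E)$, $\psi_i=c_1(L_i)$. For $I\subset\{1,\dots,n\}$ with $|I|\ge2$, let $\Delta_I\subset M$ be the divisor of curves with a genus zero tail marked by $I$. The complement $M^\circ$ of all the $\Delta_I$ consists of smooth curves and cycles of rational curves.

A point $a=(a_i)$ of the bundle $V=\bigoplus_iL_i^\vee$ is a collection of principal parts of at most simple poles at the $p_i$. It comes from a section $\varphi$ of $\mathcal O_C(\sum p_i)$, unique up to an additive constant, exactly when it lies in the kernel of the residue map
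$$r:V\to\mathbb E^\vee,\qquad r(a)(\omega)=\sum_i\omega(a_i)\ .$$
Over $M^\circ$ a nonzero $\omega\in\mathbb E$ vanishes nowhere on $C$, so $r$ is surjective there. By functorial principalization of ideals, there is a composite $F\to M$ of blow-ups with smooth centers lying over $M\setminus M^\circ$ on which the image of $r$ is invertible. We obtain an exact sequence of vector bundles on the smooth proper stack $F$:
\begin{equation}
\label{eq:N}
0\to\cN\to V\to\mathbb E^\vee(-\Delta)\to0\ .
\end{equation}
Here $\cN$ has rank $n-1$ and the divisor $\Delta$ lies over $M\setminus M^\circ$.

Let $X$ be the coarse space of the total space of $\cN$. It is an irreducible variety of dimension $c$ with quotient singularities. Let $X^\times$ be the complement of the zero section. Let $X^{\rm sm}\subset X^\circ\subset X^\times$ be the open parts over $\cM_{1,n}$ and over $M^\circ$. An automorphism of a pointed curve in $M^\circ$ that fixes a nonzero tangent vector at some $p_i$ is trivial. Hence $X^\circ$ is a smooth variety.

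A point of $X^{\rm sm}$ gives a nonconstant function $\varphi$ on a smooth curve. The section $d\varphi$ of $\omega_C(2\sum p_i)$ has $2n$ zeros, and $\varphi$ is finite at each of them. We choose the additive constant so that its values at these zeros have sum zero. This defines a morphism $\Lambda:X^{\rm sm}\to T$. The following is a variant of the extension of the Lyashko-Looijenga map in \cite[Section 4]{ELSV}.

\begin{proposition}
\label{pr:LL}
(a) The map $\Lambda$ extends to a proper $\CC^\times$-equivariant morphism $X\to T$, and $\Lambda^{-1}(0)$ is the zero section.

(b) Over $T_c$ it is a covering with fiber $\mathcal F_n$. The $i$-th elementary braid acts on the entries $i,i+1$ by the move $\sigma_i:(s,t)\mapsto(sts,s)$.

(c) Let $z\in T_m$. Then $\Lambda^{-1}(z)\cap X^{\rm sm}$ is finite, and $\Lambda^{-1}(z)\cap X^\circ$ is finite or has dimension at most $(c-m-3)/2$.
\end{proposition}

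\begin{proof}
On a chart of the total space of $\cN$ the functions $\varphi$ can be chosen in a family. Fix a point $x$ of the chart, with data $(C,p_i,\varphi)$, and let $Z$ be a connected component of the zero locus of $d\varphi\in H^0(C,\omega_C(2\sum p_i))$. It is either a point or a maximal connected subcurve on which $\varphi$ is constant. It contains no pole of $\varphi$. When $x'\in X^{\rm sm}$ tends to $x$, the number of zeros of $d\varphi'$ that tend to $Z$ is the localized Chern number $\mu(Z)$. This is the degree of $\omega_C(2\sum p_i)$ on $Z$ plus the orders of vanishing of $d\varphi$, at points of $Z$, along the branches of $C$ not contained in $Z$.

Every node, and every $p_i$ with $a_i=0$, lies in some $Z$ with $\mu(Z)\ge2$. If $Z$ is a subcurve of arithmetic genus $h$ carrying $k$ marked or attaching points, then $d\varphi$ vanishes to order at least one on each attached branch, so
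\begin{equation}
\label{eq:mu}
\mu(Z)\ge 2h-2+2k\ .
\end{equation}

We claim that the values of $\varphi'$ at the zeros tending to $Z$ converge to $\varphi(Z)$. Away from the marked points this is continuity. Near $p_i$, with a fiber coordinate $\zeta$ vanishing at $p_i$, the function $\varphi'+\zeta\,\partial\varphi'/\partial\zeta$ is holomorphic on the family, and it equals $\varphi'$ at all zeros of $d\varphi'$. This proves the claim. Hence $\Lambda$ is locally bounded near every $x$. By normality it extends to a morphism, whose value at $x$ is $\sum_Z\mu(Z)[\varphi(Z)]$ for a suitable additive constant.

Suppose that $\varphi$ is nonconstant on a component of $C$, and let $C'$ be the normalization of that component. Then $\varphi:C'\to\PP^1$ has degree at most $n$ and is unramified outside $\Lambda(x)$. All special points of $C'$ lie over $\Lambda(x)\cup\{\infty\}$. If $\Lambda(x)=0$, this map is an isomorphism and $C'$ has at most two special points, contrary to stability. So $\Lambda^{-1}(0)$ is the zero section. Properness follows from equivariance and the compactness of $F$. This proves (a).

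If $\Lambda(x)\in T_c$, then all $\mu(Z)$ equal $1$. So $C$ is smooth, all $a_i$ are nonzero, and $\varphi$ is a simply branched cover of degree $n$ whose fiber over $\infty$ is labeled by the $p_i$. Now (b) is the Riemann existence theorem.

For (c), fix $z=\Lambda(x)$ with $x\in X^\circ$. There are finitely many possibilities for the covers $C'\to\PP^1$ with their special points, and for the combinatorics of the gluing. The only remaining moduli are those of the pointed subcurves $Z$, and there are no such subcurves if $x\in X^{\rm sm}$. In general each of them is a proper connected subcurve of a cycle, so $h=0$. It depends on at most $k-3$ parameters, and $2(k-3)\le\mu(Z)-4$ by \eqref{eq:mu}. Since $\sum_Z(\mu(Z)-1)\le 2n-(m+1)=c-m$, we obtain (c).
\end{proof}

\begin{definition}
The {\it Hurwitz cone} $Y$ is the middle term of the Stein factorization
$X\xrightarrow{g}Y\xrightarrow{\pi}T$ of $\Lambda$. We put $Y_\RR:=\pi^{-1}(T_\RR)$.
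\end{definition}

Thus $Y$ is a normal affine variety, $\pi$ is finite, and $g$ is proper and birational with connected fibers. The fiber $\pi^{-1}(0)$ is a single point $o$, to which the $\CC^\times$-action contracts $Y$. We write $Y^\times=Y\setminus\{o\}$, so that $g^{-1}(Y^\times)=X^\times$. If $X'\subset X$ is an open set on which $\Lambda$ has finite fibers, then by Zariski's main theorem $g$ embeds $X'$ as an open subset of $Y$, and $g^{-1}(g(X'))=X'$. This applies to $X^{\rm sm}$.

\begin{proposition}
\label{pr:real}
There is an isomorphism $G_n\cong H^c_{\rm cpt}(Y_\RR,\ZZ)$, where the subscript denotes compact supports.
\end{proposition}

\begin{proof}
The preimage of the interior of $T_\RR$ is a union of open $c$-cells indexed by $\mathcal F_n$. We orient them all by means of $\pi$. Near a point of the open wall $z_i=z_{i+1}$, the branch divisor is smooth with equation $v=(z_{i+1}-z_i)^2$, and $T_\RR$ is given by $v\ge0$ with the other coordinates real. Since $Y$ is normal, over a neighborhood of this point it is a disjoint union of covers $v=w^k$, one for each orbit of $\sigma_i$, where $k$ is the size of the orbit. So the $(c-1)$-cells over this wall correspond to the $\sigma_i$-orbits. The coboundary of such a cell is, up to sign, the sum of the elements of its orbit. The rest of $Y_\RR$ has dimension at most $c-2$. Therefore
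\begin{equation}
\label{eq:orbits}
H^c_{\rm cpt}(Y_\RR,\ZZ)=\ZZ\mathcal F_n\big/\langle\text{sums over $\sigma_i$-orbits},\ 1\le i\le c\rangle\ .
\end{equation}

It remains to adjust signs, which we do by the spin twist of \cite{Ve}. In the real Clifford algebra with anticommuting generators $e_1,\dots,e_n$, $e_i^2=1$, put $u_{ij}=(e_i-e_j)/\sqrt2$. For distinct indices,
$$u_{ji}=-u_{ij},\qquad u_{ij}u_{kl}=-u_{kl}u_{ij},\qquad u_{ij}u_{jk}=u_{jk}u_{ki}=u_{ki}u_{ij}\ .$$
Let $y$ be a word in the $x_{ij}$ whose sequence lies in $\mathcal F_n$. The same word in the $u_{ij}$ is an element of the spin group acting trivially on $\RR^n$, so it is a sign $\epsilon(y)$. The element $\epsilon(y)y$ depends only on the sequence of transpositions. In terms of these elements, the three kinds of relations in Definition \ref{def:FK} become the sums over the $\sigma_i$-orbits of sizes $1$, $2$ and $3$. There are no other orbits, so $G_n$ has the presentation \eqref{eq:orbits}.
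\end{proof}

From now on all functors on sheaves are derived. We use the perverse $t$-structure of \cite{BBD}, with coefficients in $\ZZ$ or $\QQ$, for which ${}^pD^{\le0}$ is defined by $\dim\operatorname{supp}\mathcal H^j\le-j$. Tensoring with $\QQ$ and direct images under finite maps are $t$-exact. Since $\ZZ_Y[c]\in{}^pD^{\le0}$, there is a canonical morphism
$$\ZZ_Y[c]\to P:={}^p\mathcal H^0(\ZZ_Y[c])\ .$$
Its cone lies in ${}^pD^{\le-2}$, and it is an isomorphism on the smooth locus of $Y$.

\begin{proposition}
\label{pr:embedding}
The group $H^{-1}(Y^\times,P)$ embeds in $G_n$.
\end{proposition}

\begin{proof}
The complex $P$ is locally constant along $\CC^\times$-orbits, so $H^{-1}(Y,P)$ is the cohomology of the stalk $P_o$ in degree $-1$. This vanishes, because the stalks of $\ZZ_Y[c]$ and of the above cone lie in degrees at most $-2$. Hence $H^{-1}(Y^\times,P)$ embeds in $H^0(i^!P)$, where $i$ is the inclusion of $o$. The skyscraper $i_*H^0(i^!P)$ is a perverse subsheaf of $P$ \cite[1.4.17]{BBD}.

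By normality, $\pi_*\ZZ_Y$ is the underived direct image of a local system on $T_c$. So it is constructible for the stratification of $T$ by multiplicities, and so is $\pi_*P$. By Proposition \ref{pr:exact}, the functor $\Phi=R\Gamma_{\rm cpt}(T_\RR,-)$ is $t$-exact on such complexes. It gives an embedding of $H^0(i^!P)$ in
$$\Phi(\pi_*P)=H^0\Phi(\pi_*\ZZ_Y[c])=H^c_{\rm cpt}(Y_\RR,\ZZ)\ .$$
We conclude by Proposition \ref{pr:real}.
\end{proof}

\section{Torsion classes of complete curves}
\label{sec:classes}

A cycle on a resolution does not in general define a cohomology class with coefficients in $P$. Cycles contained in $X^\circ$ do, because the fibers of $g^\circ:=g|_{X^\circ}$ are small.

\begin{lemma}
\label{le:u}
The complex $g^\circ_!\ZZ[c]$ lies in ${}^pD^{\le0}$. There is a morphism $u:g^\circ_!\ZZ[c]\to P$ that is the identity over $T_c$.
\end{lemma}

\begin{proof}
Let $g'$ be the restriction of $g$ to $X'=X^\circ\cap\Lambda^{-1}(T_c\cup T_{c-1})$. It is an open embedding by Proposition \ref{pr:LL}(c). Let $A$ be the cone of $g'_!\ZZ[c]\to g^\circ_!\ZZ[c]$. It is supported over the $T_m$ with $m\le c-2$. There the fibers of $g^\circ$ have dimension at most $(c-m-2)/2$, so the stalks of $A$ lie in degrees at most $-m-2$. Thus $A\in{}^pD^{\le-2}$, which gives the first assertion. It also gives $\Hom(A,P)=\Hom(A[-1],P)=0$. Hence the composite $g'_!\ZZ[c]\to\ZZ_Y[c]\to P$ extends uniquely to $g^\circ_!\ZZ[c]$.
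\end{proof}

Let $\Gamma$ be a smooth connected projective curve and $\gamma:\Gamma\to M^\circ$ a morphism. Let $X_\gamma$ be the complement of the zero section in $\gamma^*\cN$. It is a smooth variety of dimension $n$ with a map $\iota:X_\gamma\to X^\circ$. Since $\Gamma$ is complete, $X_\gamma$ is proper over $X^\times$. Hence $\rho=g^\circ\iota:X_\gamma\to Y^\times$ is proper, and its image $Y_\gamma$ is closed in $Y^\times$.

As $X^\circ$ is smooth, there is a Gysin morphism $\iota_!\ZZ\to\ZZ_{X^\circ}[2n-2]=\ZZ_{X^\circ}[c-1]$. Applying $g^\circ_!$ and then $u$, we obtain on $Y^\times$ a morphism
\begin{equation}
\label{eq:gysin}
\rho_*\ZZ\to g^\circ_!\ZZ[c-1]\to P[-1]\ .
\end{equation}
The image of $1\in H^0(X_\gamma,\ZZ)$ is a class in $H^{-1}_{Y_\gamma}(Y^\times,P)$. Forgetting the support, we get
$$\alpha_\gamma\in H^{-1}(Y^\times,P)\subset G_n\ .$$

\begin{theorem}
\label{th:curves}
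The element $\alpha_\gamma$ has finite order. This order is divisible by the denominator of the rational number $q_\gamma:=\deg(\gamma^*\mathbb E)/\nu_n$.
\end{theorem}

The proof occupies Sections \ref{subsec:euler} and \ref{subsec:linking}.

\section{Proofs of main results}

\subsection{The Euler class of $\cN$}
\label{subsec:euler}

We use three known facts about $M$. The space $H^2(M,\QQ)$ is spanned by the boundary divisors \cite[Theorem 2.2]{AC}. The one boundary divisor other than the $\Delta_I$ has class $12\lambda$. Finally, the dilaton equation gives $\int_M\psi_1\cdots\psi_n=\nu_n$, see \cite[Section 2.2]{ELSV}.

Put $e=c_{n-1}(\cN)\in H^{2n-2}(F,\QQ)$.

\begin{lemma}
\label{le:boundary}
If $D\subset F$ is a prime divisor lying over $M\setminus M^\circ$, then $\int_De=0$.
\end{lemma}

\begin{proof}
The curve at the generic point of $D$ has a smooth rational component $R$ that meets the other components in exactly one node. Let $I$ be the set of marked points on $R$. Then $D$ maps to $\Delta_I$, and so to $\overline\cM_{0,|I|+1}$. Choose a coordinate $\zeta$ on $R$ that is infinite at the node. The hyperplane
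$$\cN_I=\Big\{(a_i)_{i\in I}\ \Big|\ \sum_{i\in I}d\zeta(a_i)=0\Big\}\subset\bigoplus_{i\in I}L_i^\vee$$
does not depend on $\zeta$. It defines a bundle of rank $|I|-1$ on $\cM_{0,|I|+1}$.

We claim that $\cN_I\subset\cN$ at a general point of $D$. Take a disc in $F$ centered at this point, with parameter $t$, such that the curves with $t\ne0$ are smooth. A generator $\omega$ of $\mathbb E$ over the disc is a relative differential with no zeros outside the central fiber. Let $k$ be its order of vanishing along $R$. Then $t^{-k}\omega$ restricts to a meromorphic differential on $R$ with no zero or pole away from the node, that is, to a nonzero multiple of $d\zeta$. For $t\ne0$ the fiber $\cN_t$ contains the kernel of $t^{-k}\omega$ on $\bigoplus_{i\in I}L_i^\vee$. These kernels tend to $\cN_I$, and the claim follows.

By taking the closure in a bundle of Grassmannians, we extend $\cN_I$ to a subbundle of $\bigoplus_{i\in I}L_i^\vee$ on a projective modification $M'$ of $\overline\cM_{0,|I|+1}$. Choose a proper birational map $D'\to D$ such that $D'$ maps to $M'$. By continuity, $\cN_I$ is a subbundle of $\cN$ on all of $D'$. Its top Chern class vanishes, because its rank $|I|-1$ exceeds $\dim M'=|I|-2$. Hence the pullback of $e$ to $D'$ is zero.
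\end{proof}

\begin{proposition}
\label{pr:euler}
One has $e\ne0$. For every complete curve $\gamma:\Gamma\to M^\circ\subset F$, the class $\gamma_*1\in H^{2n-2}(F,\QQ)$ equals $(-1)^{n-1}q_\gamma e$.
\end{proposition}

\begin{proof}
By \eqref{eq:N} we have $e\cdot(-\lambda-\Delta)=c_n(V)=(-1)^n\psi_1\cdots\psi_n$. Lemma \ref{le:boundary} gives $e\cdot\Delta=0$, so
$$\int_Fe\cdot\lambda=(-1)^{n-1}\nu_n\ .$$
The space $H^2(F,\QQ)$ is spanned by $H^2(M,\QQ)$ and the exceptional divisors. Hence it is spanned by $\lambda$ and the divisors of Lemma \ref{le:boundary}. Both $\gamma_*1$ and $e$ are orthogonal to those divisors. The classes $\gamma_*1$ and $(-1)^{n-1}q_\gamma e$ also have the same product with $\lambda$. By Poincar\'e duality they are equal.
\end{proof}

\subsection{Linking numbers, weights and proof of Theorem \ref{th:curves}}
\label{subsec:linking}

Let $IC$ be the rational intersection complex of $Y$, and put $K=g_*\QQ_X[c]$. Since $X$ has quotient singularities, $\QQ_X[c]$ is its intersection complex. The decomposition theorem \cite{BBD} provides a split surjection $K\to IC$ that is the identity over the open set where $g$ is an isomorphism. There is also the canonical morphism $P\to P_\QQ\to IC$, where $P_\QQ=P\otimes\QQ$. The two composites
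\begin{equation}
\label{eq:two}
g^\circ_!\QQ[c]\xrightarrow{u}P_\QQ\to IC,\qquad g^\circ_!\QQ[c]\to K\to IC
\end{equation}
coincide. Indeed, their source lies in ${}^pD^{\le0}$, they agree over $T_c$, and $IC$ has no nonzero subobject with smaller support.

Choose a general point $x\in\cM_{1,n}$ outside $\gamma(\Gamma)$, and let $\Sigma=\cN_x\setminus\{0\}\subset X^{\rm sm}$. We regard $\Sigma$ also as a closed subset of $Y^\times$. It is disjoint from $Y_\gamma$. Near $\Sigma$ the variety $Y$ is smooth and $g$ is an isomorphism. For $A=P,K,IC$ consider the exact sequence of the pair
\begin{equation}
\label{eq:pair}
H^{-2}(Y^\times,A)\to H^{-2}(\Sigma,A)\xrightarrow{\delta}H^{-1}(Y^\times,\Sigma;A)\to H^{-1}(Y^\times,A)\ .
\end{equation}
The space $\Sigma$ is homotopy equivalent to a sphere of dimension $2n-3=c-2$. So $H^{-2}(\Sigma,A)$ is $\ZZ$ for $A=P$, and $\QQ$ in the other two cases. Put $\tau_A=\delta(1)$.

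The class defined by \eqref{eq:gysin} has support disjoint from $\Sigma$. It therefore gives a lift $\beta_P\in H^{-1}(Y^\times,\Sigma;P)$ of $\alpha_\gamma$. Using $g^\circ_!\QQ[c]\to K$ in place of $u$, we define $\beta_K$ in the same way. By \eqref{eq:two}, the classes $\beta_P$ and $\beta_K$ have the same image $\beta_{IC}$. Likewise $\tau_P$ and $\tau_K$ both map to $\tau_{IC}$.

\begin{lemma}
\label{le:link}
One has $\beta_{IC}=\pm q_\gamma\tau_{IC}$ and $\tau_{IC}\ne0$.
\end{lemma}

\begin{proof}
For $A=K$, the sequence \eqref{eq:pair} is the rational cohomology sequence of the pair $(X^\times,\Sigma)$. Up to homotopy this pair is the sphere bundle of $\cN$ together with one of its fibers. Consider the pullback
$$H^{2n-2}(F,\QQ)=H^{2n-2}(F,x;\QQ)\to H^{2n-2}(X^\times,\Sigma;\QQ)\ .$$
It sends $\gamma_*1$ to $\beta_K$, because $X_\gamma$ is the base change of $\Gamma$. It sends $e$ to $\pm\tau_K$, because the Euler class is the transgression of the generator of the cohomology of the fiber. So $\beta_K=\pm q_\gamma\tau_K$ by Proposition \ref{pr:euler}, and the first assertion follows.

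Since $e\ne0$, the Gysin sequence shows that $H^{2n-3}(X^\times,\QQ)\to H^{2n-3}(\Sigma,\QQ)$ is zero. Every class in $H^{-2}(Y^\times,IC)$ lifts to $K$. So the first map in \eqref{eq:pair} vanishes for $A=IC$ too, and $\tau_{IC}\ne0$.
\end{proof}

Suppose that $m\alpha_\gamma=0$ for an integer $m$. By \eqref{eq:pair} for $A=P$, we have $m\beta_P=m'\tau_P$ for some {\it integer} $m'$. Passing to $IC$ and using Lemma \ref{le:link}, we get $mq_\gamma=\pm m'$. Thus $m$ is divisible by the denominator of $q_\gamma$.

It remains to show that $\alpha_\gamma$ has finite order, that is, that its image $\alpha$ in $H^{-1}(Y^\times,P_\QQ)$ is zero. Let $P'$ be the kernel of the surjection $P_\QQ\to IC$. By Lemma \ref{le:link} and \eqref{eq:pair}, the image of $\alpha$ in $H^{-1}(Y^\times,IC)$ vanishes. So $\alpha$ comes from $H^{-1}(Y^\times,P')$.

We now use mixed Hodge modules \cite[Section 4.5]{Sa}. The object $P_\QQ$ has weights at most $c$, and its quotient of weight $c$ is $IC$. Hence $P'$ has weights at most $c-1$. Let $j:Y^\times\to Y$ be the inclusion. The contracting $\CC^\times$-action and the description of $j_{!*}$ as a truncation of $j_*$ give
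$$H^{-1}(Y^\times,P')=H^{-1}(i^*j_*j^*P')=H^{-1}(i^*j_{!*}j^*P')\ .$$
The functors $j_{!*}$ and $i^*$ do not increase weights, so this Hodge structure has weights at most $c-2$.

On the other hand, the constructions of Lemma \ref{le:u} and of \eqref{eq:gysin} apply without change to mixed Hodge modules. They show that $\alpha$ is the image of a generator under a morphism of mixed Hodge structures $\QQ(1-n)\to H^{-1}(Y^\times,P_\QQ)$. The source is pure of weight $2n-2=c-1$, while the image lies in weights at most $c-2$. By strictness the morphism is zero. So $\alpha=0$, and Theorem \ref{th:curves} follows. \qed

\subsection{Modular curves and proof of Theorem \ref{th:main}}
\label{subsec:modular}

Let $\ell\ge3$ and $\ell^2\ge n$, and let $\Gamma$ be the compact connected modular curve of full level $\ell$. By \cite{DR} it carries a family of generalized elliptic curves, with $\ell$-gons over the cusps. The family has $\ell^2$ pairwise disjoint torsion sections in its smooth locus. Its Hodge bundle has degree $|SL_2(\ZZ/\ell\ZZ)|/24$. Mark $n$ of the sections, and contract the components of the $\ell$-gons that carry no marked point. The singular fibers remain cycles, and the Hodge bundle is unchanged. We obtain a morphism $\gamma_\ell:\Gamma\to M^\circ$ with
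$$\deg\gamma_\ell^*\mathbb E=\begin{cases}\ell^3/32&\text{if $\ell$ is a power of $2$,}\\ \ell^3/27&\text{if $\ell$ is a power of $3$.}\end{cases}$$

By Theorem \ref{th:curves}, the elements $\alpha_{\gamma_\ell}\in G_n$ have finite order. In the first case the order is divisible by the odd part of $\nu_n$. In the second it is divisible by the part of $\nu_n$ prime to $3$. One element of each kind together generate a finite abelian group whose exponent is divisible by $\nu_n$. This group contains an element of order $\nu_n$.

Finally, let $6\le k\le n$, and let $I\subset\{1,\dots,n\}$ have $k$ elements. Consider the monomials of degree $2k$ whose transpositions have product $1$ and generate the symmetric group of $I$. They span a direct summand of $\cE_n^{2k}$ with the same presentation as $G_k$. Different sets $I$ give different summands of the decomposition described at the start of Section \ref{sec:cones}. This proves the second assertion. \qed

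\subsection{Heaviside operators and proof of Theorem \ref{th:HH} and Corollary \ref{cor:laced}}
\label{subsec:heaviside}

Let $W$ be a finite Coxeter group. In the rest of this section Greek letters $\alpha,\beta$ denote roots of $W$. Let $\hat\cE$ be the ring with generators $x_\alpha=-x_{-\alpha}$ and relations $x_\alpha^2=0$. The group $W$ acts on it by $w(x_\alpha)=x_{w\alpha}$, and it is $W$-graded with $x_\alpha$ in degree $s_\alpha$. Let $\hat\bD$ be the ring with generators $D_\alpha=1-D_{-\alpha}$ and relations $D_\alpha^2=D_\alpha$. This is the algebra $\hat\bD(W)$ of \cite[Theorem 1.22]{BK}, with $D_\alpha=D_{s_\alpha}$ for $\alpha>0$.

Let $h_\alpha$ be the operator on $\hat\cE$ that acts on the component of $W$-degree $w$ by $1$ if $w^{-1}\alpha<0$, and by $0$ otherwise. Writing $x_\beta$ also for left multiplication, we have
\begin{equation}
\label{eq:h}
h_\alpha^2=h_\alpha,\qquad h_\alpha+h_{-\alpha}=1,\qquad h_\alpha h_\beta=h_\beta h_\alpha,\qquad x_\beta h_\alpha=h_{s_\beta\alpha}x_\beta\ .
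\end{equation}
Hence $(x_\alpha+h_\alpha)^2=(h_{-\alpha}+h_\alpha)x_\alpha+h_\alpha=x_\alpha+h_\alpha$. So the assignment
\begin{equation}
\label{eq:action}
D_\alpha\mapsto x_\alpha+h_\alpha
\end{equation}
makes $\hat\cE$ a $\hat\bD$-module. The same holds for any quotient ring $E$ of $\hat\cE$ by an ideal that is homogeneous for both gradings.

\begin{lemma}
\label{le:PBW}
Let $E$ be such a quotient, and let $D$ be a quotient ring of $\hat\bD$ through which the action on $E$ factors. Suppose that $x_\alpha\mapsto\gr D_\alpha$ defines a homomorphism $E\to\gr D$. Then this homomorphism and the map $D\to E$, $a\mapsto a\cdot1$, are both bijective.
\end{lemma}

\begin{proof}
The map $a\mapsto a\cdot1$ preserves the filtrations by degree. By \eqref{eq:action}, its associated graded map is a left inverse of the surjection $E\to\gr D$. So both graded maps are bijective, and hence so is the filtered one.
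\end{proof}

\noindent{\bf Proof of Theorem \ref{th:HH}.}
Take $E=\cE_n$ and $D=\bD(S_n)$. The leading terms of \eqref{eq:D} are the relations of $\cE_n$. So we need only check \eqref{eq:D} for the operators $x_{ij}+h_{ij}$ on $\cE_n$. Commutation for disjoint pairs follows from \eqref{eq:h}.

In the last relation of \eqref{eq:D}, the terms quadratic in the $x$'s sum to zero. The mixed terms involving $x_{ij}$ are
$$x_{ij}h_{jk}+h_{ki}x_{ij}=(h_{ik}+h_{ki})x_{ij}=x_{ij}\ ,$$
and similarly for $x_{jk}$ and $x_{ki}$. On each $S_n$-homogeneous component, exactly one or two of $h_{ij},h_{jk},h_{ki}$ equal $1$. Therefore
$$h_{ij}h_{jk}+h_{jk}h_{ki}+h_{ki}h_{ij}=h_{ij}+h_{jk}+h_{ki}-1\ .$$
This verifies \eqref{eq:D}. The theorem follows from Lemma \ref{le:PBW} and Theorem \ref{th:main}. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{cor:laced}.}
Here $W$ need not be finite. By \cite[Proposition 1.31]{BK}, the ring $\bD(W)$ is generated by idempotents $D_\alpha$, $\alpha>0$, with further relations of two kinds. The first is $D_\alpha D_\beta=D_\beta D_\alpha$, for certain pairs of orthogonal positive roots. The second is
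$$D_\alpha D_\beta=D_{\alpha+\beta}D_\alpha+D_\beta D_{\alpha+\beta}-D_{\alpha+\beta}\ ,$$
for certain pairs of positive roots whose sum is a root. The relations that involve only roots of the parabolic subgroup $S_n$ are exactly those of $\bD(S_n)$. This gives a homomorphism $\bD(S_n)\to\bD(W)$.

If one of the positive roots $\alpha,\beta$ is not a root of $S_n$, then neither is $\alpha+\beta$. So sending $D_\alpha$ to $0$, for all positive $\alpha$ that are not roots of $S_n$, respects all the relations. It defines a left inverse of the homomorphism. Now apply Theorem \ref{th:HH}. \qed

\subsection{Coinvariants and proof of Corollary \ref{cor:hilbert} and Theorem \ref{th:lower}}
\label{subsec:coinvariants}

The rings $\hat\cE$ and $\cE_n$ are connected graded Hopf algebras in the categories of Yetter-Drinfeld modules over $W$ and $S_n$, with primitive generators \cite{MS}, \cite[Section 5]{BK}. We need the braided form of a theorem of Milnor and Moore, see \cite[Section 6.3]{HS}.

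\begin{lemma}
\label{le:MM}
Let $f:A\to B$ be a surjection of connected graded Hopf algebras in Yetter-Drinfeld modules over a group. Assume that the ground ring is a field and that the graded components are finite-dimensional. Let
$$A^{{\rm co}B}=\{a\in A\mid(1\otimes f)\Delta(a)=a\otimes1\}\ .$$
Then $A\cong A^{{\rm co}B}\otimes B$ as graded vector spaces, and the ideal $\ker f$ is generated by the elements of positive degree in $A^{{\rm co}B}$.
\end{lemma}

\noindent{\bf Proof of Corollary \ref{cor:hilbert}.}
The quotient $\overline\cE_n$ of $\cE_n$ by its torsion subgroup is again a braided Hopf algebra, and $\overline\cE_n\otimes\FF_p$ has Hilbert series $h_{n,\QQ}$. Apply Lemma \ref{le:MM} to $\cE_n\otimes\FF_p\to\overline\cE_n\otimes\FF_p$. It gives $h_{n,\FF_p}=\kappa\,h_{n,\QQ}$ with $\kappa\in1+t\ZZ_{\ge0}[[t]]$. Since $p$ divides $\nu_n$, Theorem \ref{th:main} shows that the two Hilbert series differ in degree $2n$. So $\kappa$ has a nonzero coefficient in some degree between $1$ and $2n$. All coefficients of $h_{n,\QQ}$ are positive, because $\cE_n\otimes\QQ$ is generated in degree one and is infinite-dimensional \cite{AAHLRV,Zh}. The corollary follows. \qed

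\medskip

\noindent{\bf Proof of Theorem \ref{th:lower}.}
We first recall the description of $\underline\bD(W)$ from \cite[Sections 1, 5, 7.3 and 7.6]{BK}. The Hopf algebra $\hat\bH(W)$ factors as $\hat\bD\otimes\ZZ W$, and its counit $\varepsilon$ kills $D_\alpha$ for $\alpha>0$. Put $\bK=\bigcap_ww\hat\bD w^{-1}$ and $\bK^+=\bK\cap\ker\varepsilon$. Then $\underline\bD(W)=\hat\bD/(\bK^+)$. The group $W$ acts on $\hat\bD$ by $w(D_\alpha)=D_{w\alpha}$. For $\alpha>0$ there are operators $d_\alpha$ on $\hat\bD$ with
$$d_\alpha(ab)=d_\alpha(a)b+s_\alpha(a)d_\alpha(b),\qquad d_\alpha(D_\beta)=\delta_{\alpha\beta}\quad(\beta>0)\ .$$
They annihilate $\bK$, and $wkw^{-1}=w(k)$ for $k\in\bK$. In particular, $\bK^+$ is $W$-stable.

The group $W$ permutes the $d_\alpha$ up to sign, and $s_\alpha a=s_\alpha(a)s_\alpha-d_\alpha(a)$ for simple $\alpha$ and $a\in\hat\bD$. So the common kernel of the $d_\alpha$ is stable under conjugation by $W$. Consequently $\bK=\bigcap_\alpha\ker d_\alpha$.

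Let $\partial_\alpha$ be the operators on $\hat\cE$ with the same Leibniz rule and $\partial_\alpha(x_\beta)=\delta_{\alpha\beta}$. Up to the automorphisms $s_\alpha$, they are the components of the coproduct whose second factor has degree one. Let $\fB$ be the image of $\hat\cE$ in the Nichols algebra quotient of $\hat\cE\otimes\QQ$. It is a braided Hopf algebra whose graded components are free abelian groups of finite rank. The $\partial_\alpha$ descend to $\fB$. Their common kernel there is $\ZZ$, by the defining property of a Nichols algebra. For the same reason,
$$K_0:=\hat\cE^{{\rm co}\fB}=\bigcap_\alpha\ker\partial_\alpha\subset\hat\cE\ .$$
Let $K_0^+$ be the part of $K_0$ of positive degree. We verify the hypotheses of Lemma \ref{le:PBW} for $E=\fB$ and $D=\underline\bD(W)$ in three steps.

First, the kernel $J$ of $\hat\cE\to\fB$ is generated by $K_0^+$. Indeed, $K_0$ is a saturated subgroup of the free abelian group $\hat\cE$. So for each prime $p$, the space $K_0\otimes\FF_p$ embeds in the coinvariants of $\hat\cE\otimes\FF_p\to\fB\otimes\FF_p$. Lemma \ref{le:MM}, applied over $\QQ$ and over $\FF_p$, shows that these two spaces have the same Hilbert series. Hence they coincide. By the same lemma, $J=(K_0^+)+pJ$. This holds for all $p$, and the graded components of $J$ are finitely generated, so $J=(K_0^+)$.

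Second, $\bK^+$ annihilates $\fB$. The operator $\partial_\alpha$ multiplies $W$-degrees by $s_\alpha$ on the left, so $\partial_\alpha h_\beta=h_{s_\alpha\beta}\partial_\alpha$. With \eqref{eq:action} this gives
\begin{equation}
\label{eq:intertwine}
\partial_\alpha(a\cdot y)=d_\alpha(a)\cdot y+s_\alpha(a)\cdot\partial_\alpha(y)\qquad(y\in\hat\cE)\ ,
\end{equation}
first for $a=D_\beta$ and then for all $a\in\hat\bD$. Let $k\in\bK^+$, and let $y\in\fB$ be homogeneous. By \eqref{eq:intertwine} and induction on $\deg y$, all the $\partial_\alpha(k\cdot y)$ vanish. So $k\cdot y\in\ZZ$. The action of $\hat\bD$ does not lower degrees, and the constant term of $k\cdot1$ is $\varepsilon(k)=0$. Hence $k\cdot y=0$.

Third, the surjection $\hat\cE\to\gr\underline\bD(W)$ factors through $\fB$. By Lemma \ref{le:PBW} for $\hat\cE$ and $\hat\bD$, a homogeneous $y\in K_0^+$ equals $k\cdot1$ for a unique $k\in\hat\bD$, and $y$ is the leading term of $k$. By \eqref{eq:intertwine} we have $d_\alpha(k)\cdot1=0$, so $d_\alpha(k)=0$ for all $\alpha$. Also $\varepsilon(k)=0$. Thus $k\in\bK^+$, and $y$ vanishes in $\gr\underline\bD(W)$. By the first step, so does all of $J$.

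Lemma \ref{le:PBW} now gives $\underline\bD(W)\cong\fB$ as abelian groups. Hence $\underline\bD(W)$ and $\underline\bH(W)=\underline\bD(W)\otimes\ZZ W$ are free. \qed

\section{Appendix: perverse sheaves and real configurations}

With coefficients in a field, the result of this section belongs to the theory of \cite{KaSc}. Integer coefficients are essential for us, so we include a proof. We use the following known fact (\cite[Section 10.3]{KS}, \cite[Chapter 6]{Sch}). For a holomorphic function $Q$ on a complex manifold, the vanishing cycle functor
$$\phi_Q(A)=\big(R\Gamma_{\{\re Q\le0\}}A\big)\big|_{Q^{-1}(0)}$$
is $t$-exact on constructible complexes of $\ZZ$-modules.

\begin{proposition}
\label{pr:exact}
Consider complexes of $\ZZ$-modules on $T$ that are constructible for the stratification by multiplicities. On such complexes the functor $\Phi=R\Gamma_{\rm cpt}(T_\RR,-)$ is $t$-exact from the perverse to the standard $t$-structure.
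\end{proposition}

\begin{proof}
Take $Q(z)=\sum z_i^2$. It suffices to show that $\phi_Q(A)$ is supported at $0$, and that its stalk there is naturally isomorphic to $\Phi(A)$.

Let $z\ne0$ have distinct entries $\zeta_k$ with multiplicities $m_k$. Near $z$ the space $T$ is a product of two factors. The first parametrizes the centers of mass $\zeta_k$ of the clusters, subject to $\sum m_k\zeta_k=0$. The second parametrizes the centered clusters. The complex $A$ is constant along the first factor. The function $Q$ is the sum of $\sum m_k\zeta_k^2$ and a function on the second factor. The differential of $\sum m_k\zeta_k^2$ on the first factor is nonzero, so $Q$ can be taken as one of the coordinates along that factor. Hence $\phi_Q(A)$ vanishes near $z$.

Since $A$ is constant along dilations by positive reals, the stalk $\phi_Q(A)_0$ is the homotopy fiber of $A_0\to R\Gamma(\{\re Q>0\},A)$. Similarly, $\Phi(A)$ is the homotopy fiber of $A_0\to R\Gamma(T_\RR\setminus\{0\},A)$. For $0<t\le1$ put
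$$O_t=\{z\in T\mid\|\im z\|<t\,\|\re z\|\}\ ,$$
so that $O_1=\{\re Q>0\}$. Multiplying all imaginary parts by a positive number preserves the strata. Therefore the restrictions $R\Gamma(O_1,A)\to R\Gamma(O_t,A)$ are isomorphisms. Modulo positive dilations, the $O_t$ form a fundamental system of neighborhoods of the compact set $(T_\RR\setminus\{0\})/\RR_{>0}$. Passing to the limit, we see that $R\Gamma(O_1,A)\to R\Gamma(T_\RR\setminus\{0\},A)$ is an isomorphism. Hence $\phi_Q(A)_0\cong\Phi(A)$.
\end{proof}

\end{document}
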